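\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\ov}{\overline}

\begin{document}
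\title[Zero-cycles and the Tate conjecture]{Zero-cycles and Kahn's reformulation of the Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kahn's sheaf-theoretic reformulation of the Tate conjecture, by way of an equivalent statement on zero-cycles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a preprint of 1997, Kahn \cite{K98} showed that three conjectures on algebraic cycles over a finite field can be merged into one statement on \'etale sheaves, from which many other conjectures follow. His proof computes both sides of this statement on smooth projective varieties, using the structure of the category of pure motives. Our starting point is that no such computation is needed. In each weight the obstruction is a birational invariant, and a property of zero-cycles kills it.

Fix two primes $l\neq p$. Put $G=Gal(\ov\F_p/\F_p)$ and $\ov X=X\times_{\F_p}\ov\F_p$. For $X$ smooth and projective over $\F_p$, the three conjectures are the following.
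\begin{itemize}
\item[$T^n(X)$:] (\emph{Tate}) The cycle map $CH^n(X)\otimes\Q_l\to H^{2n}(\ov X,\Q_l(n))^G$ is surjective.
\item[$S^n(X)$:] (\emph{partial semi-simplicity}) The natural map $H^{2n}(\ov X,\Q_l(n))^G\to H^{2n}(\ov X,\Q_l(n))_G$ is bijective.
\item[$I^n(X)$:] (\emph{rational and homological equivalence agree}) The cycle map above is injective.
\end{itemize}
On the \'etale site of smooth $\F_p$-schemes, let $\sK_n$ be the $n$-th Milnor $K$-sheaf tensored with $\Q$. Let $\Z_l(n)^c=R\varprojlim\mu_{l^\nu}^{\otimes n}$ and $\Q_l(n)^c=\Z_l(n)^c\otimes\Q$. Symbols and cup-product define a morphism
\[\Phi_n:\sK_n[-n]\otimes\Q_l(0)^c\to\Q_l(n)^c,\]
recalled in section \ref{s4}. Kahn's conjecture \cite[8.12]{K98} is that $\Phi_n$ is an isomorphism. We introduce one more condition, in which $F$ is the Frobenius endomorphism of $X$ and $l$ does not appear.
\begin{itemize}
\item[$Z^n(X)$:] For every algebraically closed field $\Omega\supset\F_p$, the endomorphism $F_*-p^n$ of $CH_0(X_\Omega)\otimes\Q$ is surjective.
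\end{itemize}

\begin{thmA}
The following are equivalent.
\begin{itemize}
\item[(i)] $T^n(X)$, $S^n(X)$ and $I^n(X)$ hold for all $n\ge0$ and all smooth projective $X$ over $\F_p$.
\item[(ii)] $Z^n(X)$ holds for all $n\ge1$ and all smooth projective $X$ over $\F_p$.
\item[(iii)] $\Phi_n$ is an isomorphism for all $n\ge0$.
\end{itemize}
\end{thmA}

The equivalence of (i) and (iii) is Kahn's theorem \cite[8.16, 8.17]{K98}. We have not found (ii) in the literature. We also prove the consequences listed in the introduction of \cite{K98}.

\begin{thmB}
Assume the conditions of theorem A. Let $X$ be smooth over $\F_p$.
\begin{itemize}
\item[a)] The cycle map $CH^n(X)\otimes\Q_l\to H^{2n}_{\mathrm{cont}}(X,\Q_l(n))$ is injective. Its image is $\Phi_n(H^n(X,\sK_n)\otimes\Q_l)$, and maps isomorphically onto $H^{2n}(\ov X,\Q_l(n))^G$.
\item[b)] The analogues of $T^n$ and $S^n$ hold for smooth projective varieties over any finitely generated field of characteristic $p$.
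\item[c)] $K_i(X)\otimes\Q$ is finite-dimensional (Bass). Its part of weight $n$ is $H^{n-i}(X,\sK_n)$, hence is $0$ for $i>n$ (Beilinson--Soul\'e).
\item[d)] $K_n^M(L)\otimes\Q=0$ for any field $L$ of transcendence degree $<n$ over $\F_p$ (Bass--Tate).
\item[e)] For $Z$ quasi-projective over $\F_p$, the multiplicity of $p^n$ as an eigenvalue of Frobenius on $H^i_c(\ov Z,\Q_l)$ is $\dim\gr_nK'_{i-2n}(Z)\otimes\Q$. Hence Soul\'e's formula $\operatorname{ord}_{s=n}\zeta(Z,s)=\sum_i(-1)^{i+1}\dim\gr_nK'_i(Z)\otimes\Q$ holds.
\item[f)] There is a complex of sheaves $C(n)$, independent of $l$, such that $C(n)\otimes\Z_l\simeq\Z_l(n)^c$.
\end{itemize}
\end{thmB}

In theorem A, (i) $\Rightarrow$ (ii) is the Cayley--Hamilton theorem and (iii) $\Rightarrow$ (i) is linear algebra. We prove (ii) $\Rightarrow$ (iii) by induction on $n$. If $\Phi_{n-1}$ is an isomorphism, the cone of $\Phi_n$ does not distinguish $X\times\Gm$ from $X\times\A^1$, so its cohomology is birationally invariant. A class in such an invariant can be evaluated on zero-cycles modulo rational equivalence, and is determined by its value at the generic point. Now $F-p^n$ is nilpotent on the classes and surjective on the zero-cycles, so this value is $0$.

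Let us compare this with the known proofs. In \cite{K98} one decomposes Chow motives by Jannsen's semi-simplicity theorem \cite{J92}, and lets the simple summands act on $\sK$-cohomology, following Soul\'e \cite{So84} and Geisser \cite{Ge}. One then passes to open varieties, as Jannsen had done under resolution of singularities \cite[th.~12.7]{J90}. This requires $\Phi_n$ to be compatible with Gysin maps and transfers; it must also be identified with the cycle map. The later versions with motivic cohomology \cite[th.~3.4]{K02}, \cite{K13} rest on the same decomposition, of which \cite[th.~5.4]{K24} is a compact account. Our proof of theorem A uses no motives, no action of correspondences on $\sK$-cohomology, and none of these three compatibilities. It keeps Deligne's weights, de Jong's alterations and the Gersten resolution. No result of \cite{K98} is assumed.

Theorem 8.17 of \cite{K98} states (i) $\Rightarrow$ (iii) with all dimensions bounded by some $d$. We prove this bounded form (theorem \ref{bounded}) assuming also $I^{\dim X}(X\times X)$ for $\dim X\le d$. This hypothesis is missing from the statement in \cite{K98} but is used in its proof, and we cannot remove it: see remark \ref{gap}. The point does not arise in theorems A and B.

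Section \ref{s1} collects standard facts. Sections \ref{s2} and \ref{s3} contain the main argument. Theorem A is proven in section \ref{s4} and theorem B in section \ref{s5}.

The ingredients have a history. Playing $p^n$ against a polynomial which kills Frobenius is Soul\'e's idea \cite{So84}, and the use of the generic point as a zero-cycle comes from Bloch and Srinivas \cite{BlS}. Induction on the weight through a birational obstruction is familiar from work on the Bloch--Kato conjecture \cite{SV00}, \cite{K02}. For sheaves with transfers, lemmas \ref{bir} and \ref{eval} have counterparts in Kahn--Sujatha \cite{KS}. Replacing transfers by sums over a Galois group goes back to Suslin--Voevodsky \cite{SV96}; see also Rovinsky \cite{Rov}. The closest recent works are \cite{K25}, which applies birational sheaves to $\Phi_n$ in degree $n$, and \cite{BS}, where Balkan and Schreieder express these conjectures by the vanishing of a cohomological birational invariant. The preprint \cite{Sun} announces a proof of the conjectures themselves; we have not verified it and do not use it.

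\section{Classical facts}\label{s1}

\noindent\textbf{Notation.} Let $\sS$ be the category of smooth separated $\F_p$-schemes of finite type, with the \'etale topology. Let $\sS_d$ consist of those of dimension $\le d$. A \emph{complex} is an object of the derived category of sheaves of $\Q$-vector spaces on $\sS$. If $\Q(X)$ is the sheaf freely generated by $X$, then $H^i(X,C)=\Hom(\Q(X),C[i])$. Cohomology with supports in a closed subset $Z$ is defined likewise by $\Q(X)/\Q(X-Z)$. It satisfies \'etale excision. Since the coefficients are rational, we have
\begin{equation}\label{descent}
H^i(X,C)\iso H^i(X',C)^\Gamma
\end{equation}
for any finite \'etale Galois covering $X'\to X$ with group $\Gamma$. A morphism of complexes is an \emph{isomorphism on $\sS_d$} if it is bijective on $H^*(X,-)$ for all $X\in\sS_d$. We write $F$ for the absolute Frobenius of any $\F_p$-scheme and $t$ for the coordinate of $\Gm$.

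\subsection*{Continuous \'etale cohomology}
The cohomology of $\Q_l(n)^c$ is Jannsen's continuous \'etale cohomology \cite{J88}; we denote it by $H^i(X,\Q_l(n))$. It has cup-products, and a unit $u$ has a Kummer class $(u)\in H^1(X,\Q_l(1))$. Let $e\in H^1_{\mathrm{cont}}(G,\hat\Z)$ be the homomorphism sending Frobenius to $1$. For $Z$ closed in $X$, put $M^i=H^i_Z(\ov X,\Q_l(n))$. The Hochschild--Serre spectral sequence gives exact sequences
\begin{equation}\label{HS}
0\to(M^{i-1})_G\to H^i_Z(X,\Q_l(n))\to(M^i)^G\to0.
\end{equation}
By its multiplicativity (cf.\ \cite[prop.~6.5]{Mi}), cup-product by $e$ is, up to sign, the composition
\begin{equation}\label{cup}
H^i_Z(X,\Q_l(n))\twoheadrightarrow(M^i)^G\to(M^i)_G\hookrightarrow H^{i+1}_Z(X,\Q_l(n)).
\end{equation}
A finite-dimensional representation $M$ of $G$ is \emph{semi-simple at $1$} if $M^G\to M_G$ is injective. It is then bijective. Equivalently, $M^G$ is the whole generalised eigenspace of Frobenius for the eigenvalue $1$.

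By Deligne \cite[3.3.3--3.3.5]{D80} and Poincar\'e duality, for $X\in\sS$ the weights of $H^i(\ov X,\Q_l)$ lie between $i$ and $2\min(i,\dim X)$, and equal $i$ if $X$ is projective. Thus:

\begin{thm}[Deligne]\label{weights}
If $p^n$ is an eigenvalue of the geometric Frobenius on $H^i(\ov X,\Q_l)$, then $n\le i\le2n$ and $n\le\dim X$. If $X$ is projective, then $i=2n$.
\end{thm}

\begin{cor}\label{vanish}
a) $H^i(X,\Q_l(n))=0$ if $i<n$ or $n>\dim X$.\\
b) The morphism $(1,e):\Q_l\oplus\Q_l[-1]\to\Q_l(0)^c$ is an isomorphism.
\end{cor}

\begin{proof}
a) follows from theorem \ref{weights} and \eqref{HS}. For $n=0$, only $H^0(\ov X,\Q_l)$ contributes to \eqref{HS}. This is a permutation representation, hence semi-simple, and b) follows from \eqref{cup}.
\end{proof}

\subsection*{Milnor $K$-theory}
Let $\sK_n$ be the \'etale sheaf associated to $X\mapsto K_n^M(\Gamma(X,\mathcal O_X))\otimes\Q$. It is denoted by $\alpha^*\sK_n^M\otimes\Q$ in \cite{K98}.

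\begin{thm}[Kerz, Rost]\label{gersten}
Let $X\in\sS$.\\
a) $H^*_Z(X,\sK_n)$ is the cohomology of the Gersten complex with $j$-th term $\bigoplus_{x\in X^{(j)}\cap Z}K^M_{n-j}(\kappa(x))\otimes\Q$. In particular $H^n(X,\sK_n)=CH^n(X)\otimes\Q$.\\
b) $H^j(X,\sK_n)\iso H^j(X\times\A^1,\sK_n)$.\\
c) For $n\ge1$, $(a,b)\mapsto a+\{t\}\cdot b$ is an isomorphism
\[H^j(X,\sK_n)\oplus H^j(X,\sK_{n-1})\iso H^j(X\times\Gm,\sK_n).\]
\end{thm}

\begin{proof}
On a smooth scheme over an infinite field, the Gersten complex resolves the Milnor $K$-sheaf \cite[th.~7.1]{Ke}. Applied to the schemes \'etale over $\ov X$, this gives a resolution of $\sK_n$ on the small \'etale site of $X$. Since $K^M_*\otimes\Q$ satisfies Galois descent for fields (use the norm), its terms are direct sums of direct images of sheaves of $\Q$-vector spaces on points of $X$. They are therefore acyclic, whence a). Then b) is \cite[prop.~8.6]{Ro}. By a), $H^{j+1}_{X\times0}(X\times\A^1,\sK_n)=H^j(X,\sK_{n-1})$, and the boundary of $\{t\}\cdot b$ is $\pm b$ \cite[lemma 4.5]{Ro}. So the localisation sequence splits, which gives c).
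\end{proof}

\begin{lemma}\label{frob}
$F^*$ acts by $p^n$ on $H^i(X,\sK_n)$ and on $H^i(X,\Q_l(n))$.
\end{lemma}

\begin{proof}
For any abelian sheaf $M$ on $\sS$, the maps $F^*:M(U)\to M(U)$ form an endomorphism of $M$ which is natural in $M$. Applying this to injective resolutions, we see that it induces $F^*$ on cohomology, also for inverse systems. It raises units to the $p$-th power, so it is multiplication by $p^n$ on $\sK_n$ and on the system $(\mu_{l^\nu}^{\otimes n})$.
\end{proof}

\section{Birational invariants}\label{s2}

Fix $d\ge0$.

\begin{lemma}\label{bir}
Let $C$ be a complex such that $H^*(D\times\A^1,C)\iso H^*(D\times\Gm,C)$ for all $D\in\sS_d$. Then $H^*(X,C)\iso H^*(U,C)$ for every $X\in\sS_{d+1}$ and every dense open subset $U$ of $X$.
\end{lemma}

\begin{proof}
We drop $C$ from the notation, and show that $H^*_Z(X)=0$ for $Z=X-U$.

Call $D\subset X$ a \emph{coordinate divisor} if it is the inverse image of $\A^m\times0$ under an \'etale map $X\to\A^m\times\A^1$. In this case form $X\times_{\A^{m+1}}(D\times\A^1)$. Its closed subscheme $D\times_{\A^m}D$ is the disjoint union of the diagonal and a closed complement. Removing this complement, we get a common \'etale neighbourhood of $D$ in $X$ and in $D\times\A^1$ (as in \cite[\S3, lemma 2.28]{MV}). By excision and the hypothesis,
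\[H^*_D(X)\simeq H^*_{D\times0}(D\times\A^1)=0.\]

If $Z$ is contained in a coordinate divisor $D$, then $D-Z$ is a coordinate divisor of $X-Z$. So $H^*_Z(X)=0$ by the exact sequence
\[H^{i-1}_{D-Z}(X-Z)\to H^i_Z(X)\to H^i_D(X).\]
In general, since $\F_p$ is perfect, a generic point of $Z$ has a neighbourhood $X'$ in which $Z$ is contained in a coordinate divisor. Then $H^*_{Z\cap X'}(X')=0$, so $H^*_Z(X)\simeq H^*_{Z-X'}(X)$. Noetherian induction on $Z$ finishes the proof.
\end{proof}

In the rest of this section, $B$ is a presheaf of $\Q$-vector spaces on $\sS$ which takes disjoint unions to products and has the following properties.
\begin{itemize}
\item[(B1)] $B(X)\iso B(U)$ for $U$ dense open in $X\in\sS_{d+1}$.
\item[(B2)] $B(X)\iso B(X')^\Gamma$ for every finite \'etale Galois covering $X'\to X$ with group $\Gamma$.
\item[(B3)] $B(X)\iso B(X\times\A^1)$.
\end{itemize}
We extend $B$ by direct limits to filtered inverse limits of objects of $\sS$ with affine transition maps.

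Let $\Omega$ be an algebraically closed field of transcendence degree $\le d$ over $\F_p$. Since $\F_p$ is perfect, $\Spec\Omega$ and the smooth curves over $\Omega$ are such limits of objects of $\sS_{d+1}$. Hence (B1) and (B2) hold for these curves, and $B(\Omega)\iso B(\A^1_\Omega)$.

For $b\in B(X)$ and $x\in X(\Omega)$, put $b(x)=x^*b\in B(\Omega)$. By linearity, this defines $b(z)$ for any zero-cycle $z$ on $X_\Omega$ with rational coefficients. Clearly
\begin{equation}\label{adj}
b(F_*z)=(F^*b)(z).
\end{equation}

\begin{lemma}\label{eval}
If $X$ is projective, $b(z)$ depends only on the class of $z$ in $CH_0(X_\Omega)\otimes\Q$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth projective connected curve over $\Omega$, let $g:Y\to X_\Omega$ be a morphism and let $f:Y\to\bP^1_\Omega$ be nonconstant. We must show that $b(g_*\dv f)=0$. Extracting $p$-th roots of $f$, we may assume $f$ separable. Replacing $Y$ by the Galois closure, we may assume $f$ Galois, with group $\Gamma$. These operations multiply $g_*\dv f$ by nonzero rational numbers.

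The class $\beta=\sum_{\sigma\in\Gamma}\sigma^*g^*b$ lies in $B(Y)^\Gamma$. As $f$ is generically \'etale, (B1)--(B3) give
\[B(Y)^\Gamma=B(\bP^1_\Omega)=B(\A^1_\Omega)=B(\Omega).\]
So $\beta$ takes the same value at all points of $Y(\Omega)$. For $y\in Y(\Omega)$ we have $f^*[f(y)]=\sum_\sigma[\sigma y]$, hence $\beta(y)=b(g_*f^*[f(y)])$. Take $y$ above $0$, then above $\infty$.
\end{proof}

\begin{prop}\label{kill}
Suppose that $F^*-p^n$ is nilpotent on each $B(X)$, and that $Z^n(Y)$ holds for all smooth projective $Y$ of dimension $\le d$. Then $B(X)=0$ for all $X\in\sS_d$.
\end{prop}

\begin{proof}
We may assume $X$ connected. Let $K$ be its function field and $\Omega$ an algebraic closure of $K$. By (B1), $B(X)=B(K)$.

The map $B(K)\to B(\Omega)$ is injective. Indeed, $\Omega$ is the union of the fields $L^{1/p^r}$, with $L/K$ finite Galois. The map $B(K)\to B(L)$ is injective by (B2). The map $B(L)\to B(L^{1/p^r})$ is identified with $(F^*)^r$, which is bijective because $F^*-p^n$ is nilpotent.

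By de Jong's theorem \cite[th.~4.1]{dJ}, some finite extension of $K$ in $\Omega$ is the function field of a smooth projective variety $Y$. Let $\eta\in Y(\Omega)$ be the generic point. By (B1), the image in $B(\Omega)$ of any element of $B(K)$ is of the form $b(\eta)$ with $b\in B(Y)$. Choose $N$ with $(F^*-p^n)^Nb=0$. By $Z^n(Y)$, we can write $\eta=(F_*-p^n)^Nz$ in $CH_0(Y_\Omega)\otimes\Q$. Lemma \ref{eval} and \eqref{adj} now give
\[b(\eta)=\bigl((F^*-p^n)^Nb\bigr)(z)=0.\qedhere\]
\end{proof}

\section{Graded cohomology theories}\label{s3}

\begin{defn}\label{graded}
A \emph{graded theory} is a sequence of complexes $E(n)$, $n\ge0$, together with products $\sK_1[-1]\otimes E(n-1)\to E(n)$ for $n\ge1$, such that for all $X\in\sS$ and all $i$:
\begin{itemize}
\item[(H1)] $H^i(X,E(n))\iso H^i(X\times\A^1,E(n))$;
\item[(H2)] for $n\ge1$, $(a,b)\mapsto a+\{t\}\cdot b$ is an isomorphism
\[H^i(X,E(n))\oplus H^{i-1}(X,E(n-1))\iso H^i(X\times\Gm,E(n));\]
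\item[(H3)] $F^*-p^n$ is nilpotent on $H^i(X,E(n))$.
\end{itemize}
A \emph{morphism} $f:E\to E'$ is a sequence of morphisms $f_n:E(n)\to E'(n)$ which commute with the products in the derived category.
\end{defn}

The $\sK_n[-n]$ form a graded theory by theorem \ref{gersten} and lemma \ref{frob}. So do the $\sK_n[-n]\otimes\Q_l(0)^c$, by corollary \ref{vanish} b). So do the $\Q_l(n)^c$: (H1) and (H2) are the usual formulas for the \'etale cohomology of $X\times\A^1$ and $X\times\Gm$, and (H3) is lemma \ref{frob}.

\begin{thm}\label{rigid}
Let $f:E\to E'$ be a morphism of graded theories such that $f_0$ is an isomorphism. Suppose that $Z^m(Y)$ holds for $1\le m\le n$ and all smooth projective $Y$ of dimension $\le d$. Then $f_n$ is an isomorphism on $\sS_d$.
\end{thm}

\begin{proof}
By induction, we may assume that $n\ge1$ and that $f_{n-1}$ is an isomorphism on $\sS_d$. Let $C$ be a cone of $f_n$. By the long exact sequence, $C$ inherits (H1) and (H3).

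Let $D\in\sS_d$. The unit section of $\Gm$ splits $H^*(D,-)\to H^*(D\times\Gm,-)$, so the cokernel of this map is a cohomological functor on complexes. By (H2), the effect of $f_n$ on this cokernel is that of $f_{n-1}$ on $H^{*-1}(D,-)$, which is bijective. Hence the cokernel vanishes on $C$, and
\[H^*(D\times\A^1,C)=H^*(D,C)=H^*(D\times\Gm,C).\]
The presheaves $B=H^i(-,C)$ thus satisfy (B1) by lemma \ref{bir}, (B2) by \eqref{descent} and (B3) by (H1). By proposition \ref{kill}, they vanish on $\sS_d$.
\end{proof}

\section{Kahn's conjecture}\label{s4}

\subsection*{The morphism}
By corollary \ref{vanish} a), $H^2(X,\Q_l(2))=0$ if $X$ is a curve. In particular $(t)\cdot(1-t)=0$ on $\A^1-\{0,1\}$ and $(t)\cdot(-t)=0$ on $\Gm$. By pull-back, Kummer classes satisfy the Steinberg relations, and their products define morphisms $\sK_n\to\sH^n(\Q_l(n)^c)$. By the same corollary, $\Q_l(n)^c$ is acyclic in degrees $<n$. So, for any sheaf $M$,
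\begin{equation}\label{trunc}
\Hom(M[-n],\Q_l(n)^c)=\Hom(M,\sH^n(\Q_l(n)^c)).
\end{equation}
We obtain $\varphi_n:\sK_n[-n]\to\Q_l(n)^c$. Taking $M=\sK_1\otimes\sK_{n-1}$ in \eqref{trunc} shows that $\varphi$ is a morphism of graded theories.

Kahn's morphism $\Phi_n$ is $\varphi_n\otimes1$ followed by the product $\Q_l(n)^c\otimes\Q_l(0)^c\to\Q_l(n)^c$. Thus $\Phi$ is a morphism of graded theories, and $\Phi_0$ is the identity. By corollary \ref{vanish} b), $\Phi_n$ induces on cohomology the maps
\begin{equation}\label{concrete}
\bigl(H^{i-n}_Z(X,\sK_n)\oplus H^{i-n-1}_Z(X,\sK_n)\bigr)\otimes\Q_l\to H^i_Z(X,\Q_l(n))
\end{equation}
given by $(a,b)\mapsto\varphi_n(a)\pm e\cdot\varphi_n(b)$.

\subsection*{From cycles to sheaves}

\begin{prop}\label{CH}
Let $X$ be smooth projective of pure dimension $d$, and let $n\ge1$. Then $T^n(X)$, $T^{d-n}(X)$, $S^n(X)$ and $I^d(X\times X)$ together imply $Z^n(X)$.
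\end{prop}

\begin{proof}
Let $V$ and $V'$ be the generalised eigenspaces of the geometric Frobenius on $H^*(\ov X,\Q_l)$ for the eigenvalues $p^n$ and $p^{d-n}$. They lie in degrees $2n$ and $2d-2n$ by theorem \ref{weights}. Under the Poincar\'e pairing, $V'$ is dual to $V$ and orthogonal to the other generalised eigenspaces. By $S^n(X)$, Frobenius acts as a scalar on $V$, hence also on $V'$. By $T^n(X)$ and $T^{d-n}(X)$, there are $b_j\in CH^n(X)\otimes\Q_l$ and $a_j\in CH^{d-n}(X)\otimes\Q_l$ whose classes form dual bases of $V$ and $V'$.

Remove all factors $T-p^n$ from the characteristic polynomial of Frobenius on $H^*(\ov X,\Q_l)$, and normalise the remaining polynomial $P(T)=\sum c_rT^r$ so that $P(p^n)=1$. By the Cayley--Hamilton theorem, $P(F^*)$ is the projector onto $V$ along the other generalised eigenspaces. This projector is $y\mapsto\sum\langle a_j,y\rangle b_j$. Let $\Gamma_r$ be the graph of $F^r$. The correspondences $\sum c_r\Gamma_r$ and $\sum b_j\times a_j$ thus act in the same way on cohomology by pull-back, so they have the same cycle class. By $I^d(X\times X)$,
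\[\sum c_r\Gamma_r=\sum b_j\times a_j\quad\text{in }CH^d(X\times X)\otimes\Q_l.\]

Let both sides act by push-forward on $CH_0(X_\Omega)\otimes\Q_l$. The right side acts as $0$, because $b_j$ has positive codimension. So $P(F_*)=0$. As $P(p^n)=1$, the map $F_*-p^n$ is bijective on $CH_0(X_\Omega)\otimes\Q_l$, hence on $CH_0(X_\Omega)\otimes\Q$.
\end{proof}

\subsection*{From sheaves to cycles}

\begin{prop}\label{converse}
Suppose that $\Phi_n$ is an isomorphism on $\sS_d$, and let $X\in\sS_d$.\\
a) For $Z$ closed in $X$, the representation $H^i_Z(\ov X,\Q_l(n))$ is semi-simple at $1$, and $\varphi_n$ induces an isomorphism
\[H^{i-n}_Z(X,\sK_n)\otimes\Q_l\iso H^i_Z(\ov X,\Q_l(n))^G.\]
b) The cycle map $CH^n(X)\otimes\Q_l\to H^{2n}(X,\Q_l(n))$ is injective and has the same image as $\varphi_n$. The cycle map to $H^{2n}(\ov X,\Q_l(n))^G$ is bijective.
\end{prop}

\begin{proof}
a) Put $M=H^i_Z(\ov X,\Q_l(n))$. Since \eqref{concrete} is bijective, $\varphi_n$ identifies $H^{i-n}_Z(X,\sK_n)\otimes\Q_l$ with a subspace $A^i$ of $H^i_Z(X,\Q_l(n))$. Moreover $H^i_Z(X,\Q_l(n))=A^i\oplus e\cdot A^{i-1}$, and $e$ is injective on $A^i$. As $e$ vanishes over $\ov\F_p$, the map $A^i\to M^G$ is surjective by \eqref{HS}. The composition $A^i\to M^G\to M_G$ is injective by \eqref{cup}. Hence $A^i\to M^G$ is bijective and $M^G\to M_G$ is injective.

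b) Let $W\subset X$ be integral of codimension $n$. The group $H^i_W(\ov X,\Q_l(n))$ vanishes for $i<2n$; for $i=2n$ it has as a basis the classes of the components of $\ov W$ (semi-purity). So, by \eqref{HS}, $H^{2n}_W(X,\Q_l(n))$ is the line spanned by the class of $W$. By theorem \ref{gersten} a), $[W]\in H^n(X,\sK_n)$ comes from $H^n_W(X,\sK_n)$. Therefore $\varphi_n[W]$ is a multiple of the cycle class of $W$.

Now take $Z=X$ in a). We have shown that $A^{2n}$ is contained in the image of the cycle map. But $A^{2n}$ is finite-dimensional and isomorphic to the source $CH^n(X)\otimes\Q_l$ of that map. So the cycle map is an isomorphism onto $A^{2n}$, and a) gives the last claim.
\end{proof}

\begin{proof}[Proof of theorem A]
(i) $\Rightarrow$ (ii) is proposition \ref{CH}. (ii) $\Rightarrow$ (iii) is theorem \ref{rigid} applied to $\Phi$, for all $d$. (iii) $\Rightarrow$ (i) is proposition \ref{converse}.
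\end{proof}

\subsection*{Bounded dimension}
The same three results give:

\begin{thm}\label{bounded}
Suppose that every smooth projective connected $X$ of dimension $\le d$ satisfies $T^n(X)$ and $S^n(X)$ for all $n$, as well as $I^{\dim X}(X\times X)$. Then every $\Phi_n$ is an isomorphism on $\sS_d$. Conversely, if $\Phi_n$ is an isomorphism on $\sS_d$, then $T^n(X)$, $S^n(X)$ and $I^n(X)$ hold for all smooth projective $X$ of dimension $\le d$.\qed
\end{thm}

\begin{rk}\label{gap}
In \cite[th.~8.17]{K98}, the hypotheses are stated only for varieties of dimension $\le d$. The proof there uses that Chow motives of dimension $\le d$ form a semi-simple category. This concerns cycles on products of dimension up to $2d$, and it contains the equality of rational and homological equivalence on $X\times X$ used above. Without any hypothesis on products, the case $d=2$ would say that the Tate conjecture for surfaces implies $H^0(X,\sK_2)=0$ for every smooth projective surface $X$. We know no proof of this; compare \cite[\S7]{K25}.
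\end{rk}

We also recover \cite[th.~10.1]{K98}, without class field theory or Harder's theorem.

\begin{cor}
Every $\Phi_n$ is an isomorphism on $\sS_1$.
\end{cor}

\begin{proof}
Let $X$ be smooth projective of dimension $\le1$, with Jacobian $J$. Then $CH_0(X_\Omega)\otimes\Q$ is an extension of a permutation module by $J(\Omega)\otimes\Q$. By Weil's theorem, $F_*$ is killed by a polynomial whose roots have absolute value $1$ or $\sqrt p$. So $Z^n(X)$ holds for all $n\ge1$, and theorem \ref{rigid} applies.
\end{proof}

\section{Consequences}\label{s5}

We now assume the conditions of theorem A and prove theorem B. The $K$-theoretic statements come from a second application of theorem \ref{rigid}.

Let $\Z(n)$ be the motivic complex \cite{MVW}, viewed on $\sS$, and let $\Q(n)=\Z(n)\otimes\Q$. We use the following standard facts.
\begin{enumerate}
\item For $Z$ closed in $X\in\sS$, the group $K^Z_m(X)\otimes\Q$ is the direct sum of its Adams eigenspaces, and the one of weight $n$ is $H^{2n-m}_Z(X,\Q(n))$ \cite[th.~9.1]{Bl}, \cite[\S14.2, th.~16.1.4]{CD}. Here \'etale and Nisnevich cohomology agree \cite[lecture 14]{MVW}.
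\item The $\Q(n)$ form a graded theory. Indeed, (H1) is homotopy invariance and (H2) follows from the cancellation theorem \cite{V10}. For (H3), Frobenius is a tensor endomorphism of the identity of Voevodsky's category, equal to $p$ on $\Q(1)=\sK_1[-1]$, hence to $p^n$ on $\Q(n)$ (cf.\ \cite[proof of th.~5.4]{K24}).
\item $\Q(n)$ is acyclic in degrees $>n$, and products of units give an isomorphism $\sK_n\iso\sH^n(\Q(n))$ \cite[th.~1.1]{Ke}.
\item For $m$ prime to $p$ there are isomorphisms $\Z(n)\otimes^L\Z/m\simeq\mu_m^{\otimes n}$, compatible with products and with change of $m$ \cite[th.~10.3]{MVW}.
\end{enumerate}

\begin{prop}\label{mot}
The truncation morphism $\Q(n)\to\sK_n[-n]$ is an isomorphism.
\end{prop}

\begin{proof}
A morphism to $\sK_n[-n]$ from a complex acyclic in degrees $>n$ is determined by its effect on $\sH^n$. So truncation is a morphism of graded theories. It is the identity in weight $0$, and theorem \ref{rigid} applies.
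\end{proof}

\begin{proof}[Proof of theorem B]
a) This is proposition \ref{converse} b).

b) Let $Y$ be smooth projective over a finitely generated field $L$. Extend it to a smooth projective morphism $f:\sY\to U$, where $U\in\sS$ is connected with function field $L$. Put
\[M=H^{2n}(Y_{L_s},\Q_l(n)),\qquad N=H^0(\ov U,R^{2n}f_*\Q_l(n)),\]
where $L_s$ is a separable closure of $L$. The Galois group of $L$ acts on $M$ through its quotient $\Pi=\pi_1(U)$. Let $\Pi^g\subset\Pi$ be the geometric fundamental group and $G'=\Pi/\Pi^g\subset G$. Then $N$ is induced from the $G'$-module $M^{\Pi^g}$.

By hard Lefschetz, the Leray spectral sequence of $f$ over $\ov U$ degenerates \cite{D68}, \cite[4.1.1]{D80}. So $H^{2n}(\ov\sY,\Q_l(n))\to N$ is surjective, and remains so on generalised eigenspaces. By proposition \ref{converse}, the generalised eigenspace of $N$ for the eigenvalue $1$ is therefore spanned by cycle classes. Thus $N^G=M^\Pi$ is spanned by cycle classes, which is $T^n(Y)$.

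It also follows that $N$ is semi-simple at $1$. By Shapiro's lemma, so is the $G'$-module $M^{\Pi^g}$. Finally, $M$ is a semi-simple $\Pi^g$-module \cite[3.4.13]{D80}, so $M^{\Pi^g}\iso M_{\Pi^g}$. Hence $M^\Pi\iso M_\Pi$, which is $S^n(Y)$.

c) By (1) and proposition \ref{mot}, the weight $n$ part of $K_i(X)\otimes\Q$ is $H^{n-i}(X,\sK_n)$. By proposition \ref{converse} a) and theorem \ref{weights}, this group is finite-dimensional, and is $0$ for $n>\dim X$.

d) We have just seen that $H^0(X,\sK_n)=0$ for $\dim X<n$. Pass to the limit over the smooth models of the finitely generated subfields of $L$.

e) Embed $Z$ as a closed subset of some $X\in\sS$ of pure dimension $d\ge n$. Then $H^i_c(\ov Z,\Q_l(n))$ is dual to $H^{2d-i}_Z(\ov X,\Q_l(d-n))$. By propositions \ref{converse} a) and \ref{mot}, the multiplicity in question is $\dim H^{2d-i}_Z(X,\Q(d-n))$. By (1), this group is the weight $d-n$ part of $K^Z_{i-2n}(X)\otimes\Q$, which is $\gr_nK'_{i-2n}(Z)\otimes\Q$ as defined in \cite[\S7]{So85}. The formula for $\zeta(Z,s)$ follows from Grothendieck's trace formula.

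f) Here we allow complexes of arbitrary abelian sheaves. Let $(\Q/\Z)'(n)=\varinjlim\mu_m^{\otimes n}$, with $m$ prime to $p$. From (4) we get morphisms
\[\delta:\Q(n)\to(\Q/\Z)'(n),\qquad\psi:\Q(n)\to\Q_l(n)^c,\]
and $\psi$ lifts the $l$-primary component of $\delta$. The morphism $\psi$ is multiplicative and is the Kummer map for $n=1$. By \eqref{trunc}, it corresponds to $\varphi_n$ under proposition \ref{mot}. Let $C(n)$ be the fibre of
\[(\delta,e\cdot\delta):\Q(n)\oplus\Q(n)[-1]\to(\Q/\Z)'(n).\]
This does not involve $l$. After tensoring with $\Z_l$, the isomorphism $\Phi_n$ identifies this morphism with the projection $\Q_l(n)^c\to\Q_l/\Z_l(n)$, whose fibre is $\Z_l(n)^c$.
\end{proof}

\end{document}
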